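\documentclass[11pt]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title{Representing Partitions on Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biologists use split networks and quasi-median networks to display partitions of a set of taxa that do not fit on a tree. The standard constructions can have exponentially many vertices, but the same partitions can often be displayed on a much smaller network. In this paper we study how small such a network can be. We show that, over a wide range of $m$ and $n$, almost every system of $m$ splits on $n$ taxa needs $n^{(1-o(1))\log_2 m}$ vertices in every split network. In particular, split networks of polynomial size do not exist in general. This bound holds even if only the distances from vertices to taxa have to be correct. For that requirement it is sharp, including the constant in the exponent: every system of $m$ partitions can be displayed with $n^{(1+o(1))\log_2 m}$ vertices. For alignments of polynomial length over a fixed alphabet and with a fixed positive level of noise, we show that the smallest split network has $n^{\Theta(\log m)}$ vertices with high probability, whereas the median network has exponentially many. Finally, we give partition systems whose associated splits fit on a tree, but which need exponentially many vertices in any isometric network that displays the partitions themselves.
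\end{abstract}

\maketitle

\section{Introduction}

Aligned molecular sequences from a set $X$ of taxa rarely agree with a single phylogenetic tree, and so they are often displayed on a network. Each non-constant column of the alignment groups the taxa by their state, and the columns together give a multiset $\Pi$ of partitions of $X$, called a {\em partition system}. One can display $\Pi$ directly, for instance on its {\em quasi-median network}~\cite{BHM}. Alternatively, one can form the multiset $\Sigma_\Pi$ of {\em splits} $A|(X-A)$, one for each part $A$ of each partition in $\Pi$, and display these on a {\em split network}~\cite{DH,HRS}. In both cases the vertices stand for observed or hypothetical sequences, an edge records a change in one partition or split, and the distance between two vertices is the number of differences between their sequences.

Huber, Moulton, Semple and Wu~\cite{HMSW} studied the map $\Pi\mapsto\Sigma_\Pi$ when $\Sigma_\Pi$ fits on a tree. Their stated aim was to understand how median networks and general split networks visualize partitions, and how the two routes above are related (see also~\cite{HMS}). Once we leave trees, the first obstacle is size. The canonical split network, known as the {\em median network} or {\em Buneman graph}~\cite{B}, can have exponentially many vertices. However, a split network is not determined by its splits, and so a different construction might do much better.

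For example, let $X=\{1,\dots,6\}$ and
$$\Sigma=\{123|456,\ 234|156,\ 345|126\}.$$
The median network of $\Sigma$ is a cube, but the cycle through $1,2,\dots,6$ displays the same splits, each by a pair of opposite edges. More generally, the $m$ splits that halve a circle of $2m$ taxa have a median network with $2^m$ vertices and a split network with only $2m$ vertices. It is therefore natural to ask how many vertices are really needed. To the best of our knowledge, it was not known whether polynomially many always suffice.

We now describe our results. Throughout, $n=|X|$, and $\log$ denotes the logarithm to base two. We write $\nu(\Pi)$ for the least number of vertices in a network for $\Pi$. We also consider {\em weak networks}, in which only the distance from each vertex to each taxon has to be correct. These still display every partition by a class of edges. The least number of vertices in a weak network is denoted by $\omega(\Pi)$, so that $\omega(\Pi)\le\nu(\Pi)$. The definitions, and the mild conditions on $m$ and $n$ in the asymptotic statements, are given in Section~\ref{prelim}.

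In Sections~\ref{weak} and~\ref{lower} we determine the worst case for weak networks. We prove that
$$\max_{|\Pi|=m}\ \omega(\Pi)=n^{(1+o(1))\log m},$$
and that almost every system of $m$ splits attains this value (Theorem~\ref{sharp}). Thus almost every system of $n$ splits needs $n^{(1-o(1))\log n}$ vertices in every split network, however it is constructed. We also give an explicit family with a superpolynomial lower bound.

In Section~\ref{construct} we turn to split networks in the usual sense. We give a simple construction that applies to every split system, and analyse it on {\em noisy} alignments. These include arbitrary alignments with random errors, and alignments that evolve under a Markov model with a fixed positive probability of every change on the pendant edges. If there are $m\le n^{O(1)}$ columns and $r$ states, then with high probability
$$\nu(\Sigma_\Pi)=n^{\Theta(\log m)},$$
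while the median network has at least $r^m$ vertices (Theorem~\ref{noisy}). For uniformly random alignments with $m=n^{o(1)}$, the exponent is $(1+o(1))\log_r m$.

In Section~\ref{many} we show that the direct route can be far more expensive when the partitions have many parts. For $m\ge2$ we prove that
$$\Big(\frac{3n}{m^3}\Big)^m\ \le\ \max_{|\Pi|=m}\ \nu(\Pi)\ \le\ \binom{n+m-1}{m}$$
(Theorem~\ref{direct}). Moreover, $\nu(\Pi)$ can be exponential in $m$ even when $n$ is polynomial in $m$ and $\Sigma_\Pi$ fits on a tree, which is the setting of~\cite{HMSW}. The last section lists what remains open, in particular the worst-case value of $\nu$ for split systems.

We close the introduction with some related work. Small split networks are known for special classes. Circular and, more generally, flat split systems have planar networks with $O(m^2)$ vertices~\cite{BBS,DH,SNM}. For general data, methods for pruning quasi-median networks are given in~\cite{AB}. Smallest isometric subgraphs containing given vertices are studied algorithmically in~\cite{KN}, and a union-closed version in hypercubes in~\cite{EFU}. In learning theory, one embeds sets of binary vectors in {\em ample} sets, a class of isometric subgraphs of hypercubes that includes the median networks~\cite{CCHMY,RR}. An ample set has as many vertices as there are sets of coordinates on which it takes all patterns, and this gives lower bounds on its size at once. The cycle above shows that this count fails for general split networks, so a different argument is needed.

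\section{Preliminaries}\label{prelim}

\noindent{\bf Partitions and Hamming graphs.}
Partitions of $X$ have at least two parts, and a {\em split} is a partition with exactly two. We list the members of a partition system as $\pi_1,\dots,\pi_m$, with repetitions allowed, and write $\pi_i(x)$ for the part of $\pi_i$ containing $x$. A {\em split system} is a partition system consisting of splits.

The {\em Hamming graph} on a product $S_1\times\dots\times S_m$ of finite sets joins two tuples if they differ in exactly one coordinate. That coordinate is the {\em direction} of the edge. The distance $d(u,v)$ is the number of coordinates in which $u$ and $v$ differ, and a {\em geodesic} from $u$ to $v$ is a path of this length. Equivalently, it is a path that changes each coordinate at most once. In particular, every vertex $z$ on it satisfies $z_i\in\{u_i,v_i\}$ for all $i$. We refer to the elements of $X^m$ as {\em words} and to their entries as {\em letters}.

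Let $H(\Pi)$ be the Hamming graph on $\pi_1\times\dots\times\pi_m$, and put
$$\phi(x)=(\pi_1(x),\dots,\pi_m(x))$$
for $x\in X$. For a split system, $H(\Pi)$ is a hypercube.

\medskip
\noindent{\bf Networks.}
Let $N$ be a set of vertices of $H(\Pi)$ that contains $\phi(X)$. We identify $N$ with the subgraph that it induces. We call $N$ a {\em network} for $\Pi$ if it contains a geodesic between any two of its vertices. We call it a {\em weak network} for $\Pi$ if it contains a geodesic from $v$ to $\phi(x)$ for all $v\in N$ and $x\in X$. The least possible values of $|N|$ are $\nu(\Pi)$ and $\omega(\Pi)$, respectively.

A network for a split system is an isometric subgraph of a hypercube, that is, a split network in the usual sense~\cite{BBS,DH}. Edge lengths do not affect the number of vertices, and we ignore them. The {\em median network} of a split system $\Sigma$ consists of those vertices of $H(\Sigma)$ whose coordinates, viewed as subsets of $X$, intersect pairwise.

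\begin{lemma}\label{image}
Let $f$ be a map between Hamming graphs that deletes some coordinates and applies a function to each remaining coordinate separately. Then $f$ takes geodesics to geodesics, up to repeated vertices. Hence neither $\nu$ nor $\omega$ increases when partitions are deleted or when parts of a partition are merged.
\end{lemma}

\begin{proof}
In the image of a geodesic, each step changes at most one coordinate, and each coordinate changes at most once. Deleting partitions and merging parts give maps of the stated kind that respect $\phi$. They therefore take networks to networks, and weak networks to weak networks.
\end{proof}

In particular, our lower bounds also apply to networks that display further splits or partitions in addition to the given ones.

\medskip
\noindent{\bf Noisy alignments.}
Let $r\ge2$ and $[r]=\{1,\dots,r\}$. An {\em $r$-state alignment} of length $m$ is a matrix $M$ with rows indexed by $X$, columns indexed by $[m]$, and entries in $[r]$. Its partition system has one partition for each non-constant column $i$, whose parts are the non-empty sets among
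$$A_{i,a}=\{x\in X:M(x,i)=a\},\qquad a\in[r].$$
Let $0<p\le 1/r\le q<1$. A random alignment is {\em $(p,q)$-noisy} if, conditional on all other entries, each entry takes each state with probability between $p$ and $q$. By averaging, the same bounds hold when we condition on only some of the other entries.

The uniformly random alignment is $(1/r,1/r)$-noisy. For a second example, start with any alignment and, independently with probability $\delta>0$, replace each entry by a uniformly random state. The result is $(\delta/r,\,1-\delta+\delta/r)$-noisy. For a third, let sequences evolve on any tree or network, with the taxa at the leaves. Suppose that, given the ancestral sequences, the changes on the pendant edges are independent and have transition probabilities in $[p,q]$. Then the alignment is $(p,q)$-noisy, whatever happens on the other edges.

\medskip
\noindent{\bf Asymptotics.}
In asymptotic statements involving $m$ and $n$, the parameters $r,p,q$ are fixed, and $m,n\to\infty$ with
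\begin{equation}\label{range}
\log\log n=o(\log m)\quad\text{and}\quad\log\log m=o(\log n).
\end{equation}
This includes the range $n^{a}\le m\le n^{b}$ for all fixed $0<a<b$. An event holds {\em with high probability} if its probability tends to one. For an inequality with $o(1)$ in an exponent, we mean that this is so when $o(1)$ is replaced by any fixed positive number.

\begin{lemma}\label{pairs}
With high probability, any two columns of a $(p,q)$-noisy alignment show all $r^2$ pairs of states. In that case its partition system $\Pi$ consists of $m$ partitions with $r$ parts each, and the median network of $\Sigma_\Pi$ has at least $r^m$ vertices.
\end{lemma}

\begin{proof}
Conditional on the other rows, a row shows a given pair of states in two given columns with probability at least $p^2$. So the first assertion fails with probability at most $(rm)^2(1-p^2)^n$, which tends to zero by~(\ref{range}).

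Suppose that it holds, and let $(a_1,\dots,a_m)\in[r]^m$. From each split arising from column $i$, choose the side containing $A_{i,a_i}$. The chosen sides intersect pairwise, and different tuples give different vertices.
\end{proof}

\section{Displaying Partition Systems on Weak Networks}\label{weak}

In this section, we show that every partition system has a weak network of quasi-polynomial size. We first check that the partitions can be read off from a weak network in the usual way.

\begin{lemma}
Let $N$ be a weak network for $\Pi$, and let $i\in[m]$. Deleting the edges of direction $i$ from $N$ leaves exactly $|\pi_i|$ components, and their preimages under $\phi$ are the parts of $\pi_i$.
\end{lemma}

\begin{proof}
The $i$th coordinate is constant on each component. Conversely, let $A\in\pi_i$ and $x\in A$. Each $v\in N$ with $v_i=A$ is joined to $\phi(x)$ by a geodesic in $N$, and this geodesic has no edge of direction $i$.
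\end{proof}

The construction is a recursive halving. It is similar in spirit to the Sierpi\'nski-type monomial ideals of Dao and Eisenbud~\cite{DE}.

\begin{theorem}\label{weakupper}
Every system $\Pi$ of $m$ partitions of $X$ satisfies
$$\omega(\Pi)\le n(2n)^{\lceil\log m\rceil}.$$
\end{theorem}

\begin{proof}
We define sets $W_k$ of words of length $2^k$. Let $W_0=X$. For $k\ge1$, let $W_k$ consist of the words for which one half belongs to $W_{k-1}$ and the other half is constant. Then $W_k$ contains all constant words, and $|W_k|\le 2n|W_{k-1}|$. Thus $|W_k|\le n(2n)^k$.

We claim that $W_k$ contains a geodesic from any $w\in W_k$ to any constant word $yy\cdots y$. This is clear for $k=0$. For $k\ge1$, keep the constant half of $w$ fixed, and use the induction assumption to move the other half to $y\cdots y$ within $W_{k-1}$. Now both halves are constant. Keep the half $y\cdots y$ fixed, and move the remaining half to $y\cdots y$ within $W_{k-1}$. The resulting path lies in $W_k$ and changes each coordinate at most once. This proves the claim.

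Let $k=\lceil\log m\rceil$, and map $w\in W_k$ to $(\pi_1(w_1),\dots,\pi_m(w_m))$. The constant word $y\cdots y$ is mapped to $\phi(y)$. By Lemma~\ref{image}, the image of $W_k$ is a weak network for $\Pi$.
\end{proof}

\section{A Matching Lower Bound}\label{lower}

We now show that the exponent in Theorem~\ref{weakupper} cannot be improved, even for split systems. The idea is to walk towards one taxon, then a little less than half as far towards a second, and so on. The later walks are too short to undo the progress made by an earlier one. As a result, the final vertex almost determines the whole sequence of taxa, and so there must be many final vertices.

Let $0\le\theta<1$, and let $\ell$ and $t$ be positive integers. A split system $\Sigma$ is {\em $(\theta,\ell,t)$-generic} if, for all vertices $u,v$ of $H(\Sigma)$ with $d(u,v)\ge\ell$, at most $t$ taxa $x$ satisfy
\begin{equation}\label{progress}
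d(u,\phi(x))-d(v,\phi(x))\ge\theta\,d(u,v).
\end{equation}
In other words, no long move makes substantial progress towards many taxa at once.

\begin{lemma}\label{decode}
Let $\Sigma$ be a $(\theta,\ell,t)$-generic system of $m$ splits, where $t<n$. Put
$$c=\frac{2}{1-\theta}\qquad\text{and}\qquad k=\Big\lfloor\log_c\frac{m}{\ell+1}\Big\rfloor-1.$$
If $k\ge1$, then $\omega(\Sigma)\ge\big((n-t)/t\big)^k$.
\end{lemma}

\begin{proof}
Let $v$ be a vertex of $H(\Sigma)$, and let $u$ be the vertex that differs from $v$ in all $m\ge\ell$ coordinates. For this pair, (\ref{progress}) says that $d(v,\phi(x))\le m/c$. Hence every vertex $v$ has distance greater than $m/c$ from $\phi(x)$ for at least $n-t$ taxa $x$.

Define $s_0=0$ and $s_i=\lceil cs_{i-1}\rceil+\ell$ for $i\ge1$. Since $c\ge2$, we have
$$s_k\le(\ell+1)\frac{c^k-1}{c-1}\le(\ell+1)c^k\le m/c.$$
Furthermore, $2s_{i-1}\le 2s_i/c=(1-\theta)s_i$, and so
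\begin{equation}\label{steps}
s_i-2s_{i-1}\ge\max\{\ell,\theta s_i\}.
\end{equation}

Let $N$ be a weak network for $\Sigma$. For each $v\in N$ and $x\in X$, fix one geodesic in $N$ from $v$ to $\phi(x)$. Also fix a starting vertex $v_k\in N$. For $i=k,k-1,\dots,1$, choose a taxon $x_i$ with $d(v_i,\phi(x_i))>m/c$. Then let $v_{i-1}$ be the vertex reached after $s_i-s_{i-1}$ steps on the fixed geodesic from $v_i$ to $\phi(x_i)$. There are at least $(n-t)^k$ possible sequences $(x_k,\dots,x_1)$, and each determines a final vertex $v_0\in N$.

Consider one such sequence, and let $i\in[k]$. The walks from $v_i$ and from $v_{i-1}$ to $v_0$ have lengths $s_i$ and $s_{i-1}$, respectively. Therefore $d(v_i,v_0)\le s_i$ and
$$d(v_i,\phi(x_i))-d(v_0,\phi(x_i))\ge(s_i-s_{i-1})-s_{i-1}.$$
By~(\ref{steps}), the left-hand side is at least $\theta\,d(v_i,v_0)$. It is also at least $\ell$, so the triangle inequality gives $d(v_i,v_0)\ge\ell$. As $\Sigma$ is generic, there are at most $t$ possibilities for $x_i$ once $v_i$ and $v_0$ are known.

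Now $v_k$ is fixed, and $v_i$ and $x_i$ together determine $v_{i-1}$. It follows that each final vertex arises from at most $t^k$ sequences. Thus $|N|\ge(n-t)^k/t^k$.
\end{proof}

We next apply this lemma to noisy alignments. One split from each column is enough.

\begin{proposition}\label{noisylower}
For a $(p,q)$-noisy alignment of length $m$, let $\Sigma$ consist of the splits $A_{i,1}|(X-A_{i,1})$ with $i\in[m]$. Then, with high probability,
$$\omega(\Sigma)\ge n^{(1-o(1))\log_{1/p}m}.$$
\end{proposition}

\begin{proof}
By Lemma~\ref{pairs}, with high probability these $m$ bipartitions are distinct and have non-empty sides. Put $M'(x,i)=1$ if $M(x,i)=1$, and $M'(x,i)=0$ otherwise. We identify $H(\Sigma)$ with $\{0,1\}^m$ so that $\phi(x)$ is row $x$ of $M'$. Conditional on any other entries, an entry of $M'$ takes either value with probability at most $1-p$.

Fix $\beta$ with $0<\beta<p$, and put
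$$\theta=1-2(p-\beta),\qquad \ell=\lceil\beta^{-2}\ln n\rceil,\qquad t=\lceil2\beta^{-2}\ln(2m)\rceil.$$
We show that $\Sigma$ is $(\theta,\ell,t)$-generic with high probability.

Let $u$ and $v$ differ precisely on a set $F$ of $f\ge\ell$ coordinates. If row $x$ agrees with $v$ on $a$ coordinates of $F$, then the left-hand side of~(\ref{progress}) equals $2a-f$. So~(\ref{progress}) holds if and only if $a\ge(1-p+\beta)f$. This condition depends only on $F$ and the restriction of $v$ to $F$, and for these there are at most $(2m)^f$ choices.

Fix such a choice and a set of $t$ taxa. Expose the $tf$ relevant entries one at a time. The total number of agreements is stochastically dominated by a binomial variable with parameters $tf$ and $1-p$. By Hoeffding's inequality~\cite{H}, all $t$ taxa satisfy~(\ref{progress}) with probability at most $e^{-2\beta^2tf}$. Our choices of $\ell$ and $t$ give $n^t\le e^{\beta^2tf}$ and $e^{-\beta^2tf}\le(2m)^{-2f}$. Hence the probability that some pair $u,v$ has $t$ such taxa is at most
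$$\sum_{f\ge\ell}(2m)^f\,n^t\,e^{-2\beta^2tf}\le\sum_{f\ge1}(2m)^{-f}=\frac1{2m-1}.$$

We may therefore apply Lemma~\ref{decode} with $c=1/(p-\beta)$. By~(\ref{range}), we have $\ell=m^{o(1)}$ and $t=n^{o(1)}$, and so $\omega(\Sigma)\ge n^{(1-o(1))\log_c m}$. As $\beta$ can be arbitrarily small, the proposition follows.
\end{proof}

\begin{theorem}\label{sharp}
The maximum of $\omega(\Pi)$ over all systems $\Pi$ of $m$ partitions of $X$ is $n^{(1+o(1))\log m}$. Moreover, if $\Sigma$ consists of $m$ splits of $X$ chosen independently and uniformly at random, then with high probability
$$\nu(\Sigma)\ge\omega(\Sigma)\ge n^{(1-o(1))\log m}.$$
\end{theorem}

\begin{proof}
The system $\Sigma$ arises from a uniformly random two-state alignment, conditioned on having no constant column. This condition holds with high probability. So the second assertion is Proposition~\ref{noisylower} with $p=1/2$. Combined with Theorem~\ref{weakupper}, it gives the first.
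\end{proof}

We end this section with a criterion that gives a smaller exponent but is easier to check. A system of $m\ge k$ splits is {\em $k$-independent} if, whenever we choose $k$ of the splits and one side of each, the chosen sides have a common element. The proof combines two devices from learning theory. The edges at a vertex distinguish it from the given vectors (cf.~\cite{DFSZ}), and deleting a coordinate removes one vertex for each edge in that direction (cf.~\cite{HLW}).

\begin{proposition}\label{independent}
Let $k\ge2$, and let $\Sigma$ be a $k$-independent system of $m$ splits. Then $\omega(\Sigma)\ge(4m/k)^{k/2}$.
\end{proposition}

\begin{proof}
We use induction on $m$. If $m=k$, then $|\phi(X)|=2^k$ and the bound holds. So let $m>k$, and let $N$ be a weak network for $\Sigma$.

Suppose that some $v\in N$ has degree less than $k$, and let $D$ be the set of directions of its edges. By independence, there is a taxon $x$ such that $\phi(x)$ agrees with $v$ on $D$ but $\phi(x)\ne v$. No geodesic from $v$ to $\phi(x)$ starts with a direction in $D$, a contradiction.

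Thus $N$ has at least $k|N|/2$ edges, and some direction contains at least $k|N|/(2m)$ of them. Deleting this coordinate identifies the two ends of each such edge. By Lemma~\ref{image}, the induction assumption and Bernoulli's inequality,
$$\Big(\frac{4(m-1)}k\Big)^{k/2}\le|N|\Big(1-\frac k{2m}\Big)\le|N|\Big(\frac{m-1}m\Big)^{k/2},$$
which gives the result.
\end{proof}

For $k=2$, the cycle in the introduction attains this bound. For an explicit superpolynomial example, let $n$ be an odd prime and let $X$ be the field with $n$ elements. For each $a\in X$, take the split one of whose sides consists of those $x$ for which $x-a$ is a non-zero square. A standard consequence of Weil's theorem (see~\cite{BT}) is that, for distinct $a_1,\dots,a_k$, at least $n/2^k-k\sqrt n$ elements $x$ give any prescribed pattern of non-zero squares and non-squares among $x-a_1,\dots,x-a_k$. For large $n$, these $n$ splits are therefore $\lfloor(\log n)/3\rfloor$-independent. Every split network for them has at least $n^{(1/6-o(1))\log n}$ vertices.

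\section{Constructing Small Split Networks}\label{construct}

The weak networks in Section~\ref{weak} need not be isometric. In this section, we construct split networks in the usual sense whose size, for noisy alignments, is close to the lower bound. The underlying idea is to close a set of binary vectors under intersection and to join them by paths that follow a fixed order of the coordinates. This idea appears in the work of Rubinstein and Rubinstein~\cite{RR}; see also~\cite{EFU}. We give a direct version whose vertices are easy to count.

Let $\Sigma$ consist of the splits $A_j|(X-A_j)$ for $j\in[s]$, where the order and the sides $A_j$ are chosen arbitrarily. Identify $H(\Sigma)$ with $\{0,1\}^s$, writing $1$ for the side $A_j$. For $w\in\{0,1\}^s$, put $V_0(w)=X$ and
$$V_j(w)=\begin{cases}V_{j-1}(w)\cap A_j&\text{if }w_j=1,\\ V_{j-1}(w)&\text{if }w_j=0.\end{cases}$$
We call $w$ {\em admissible} if $V_s(w)\ne\emptyset$, and $w_j=1$ whenever $V_{j-1}(w)\subseteq A_j$.

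\begin{lemma}\label{admissible}
The admissible vectors form a split network for $\Sigma$. They can be listed in time $O(ns)$ per vector.
\end{lemma}

\begin{proof}
Let $x\in X$. Then $x\in V_j(\phi(x))$ for all $j$. In particular, $V_{j-1}(\phi(x))\subseteq A_j$ implies that $x\in A_j$. Thus $\phi(x)$ is admissible.

Let $u$ and $v$ be distinct admissible vectors, and let $i$ be the first coordinate in which they differ. By symmetry, we may assume that $u_i=1$ and $v_i=0$. Let $u'$ be obtained from $u$ by changing coordinate $i$ to $0$. We show that $u'$ is admissible.

We have $V_j(u')\supseteq V_j(u)$ for all $j$, and so $V_s(u')\ne\emptyset$. If $j\ne i$ and $V_{j-1}(u')\subseteq A_j$, then $V_{j-1}(u)\subseteq A_j$, and hence $u'_j=u_j=1$. Lastly, $V_{i-1}(u')=V_{i-1}(v)$, and this set is not contained in $A_i$ because $v$ is admissible and $v_i=0$. Therefore $u'$ is admissible. Since $d(u',v)=d(u,v)-1$, induction on the distance gives a geodesic of admissible vectors between $u$ and $v$.

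To list the admissible vectors, choose their coordinates in order by a depth-first search. We may choose $w_j=1$ exactly when $V_{j-1}$ meets $A_j$, and $w_j=0$ exactly when $V_{j-1}$ meets $X-A_j$. At least one choice is always available, so the search has no dead ends. It has depth $s$, and each step takes time $O(n)$.
\end{proof}

For an $r$-state alignment, we apply this construction to the $s=rm$ sets $A_{i,a}$, listed in a fixed order of the pairs $(i,a)$. Note that the definition of an admissible vector still makes sense if some of these sets are empty or equal to $X$.

\begin{lemma}\label{count}
For a $(p,q)$-noisy $r$-state alignment of length $m$, the expected number of admissible vectors is at most
$$(s+1)\,(n\sqrt s\,)^{\log_{1/q}s},\qquad\text{where }s=rm.$$
\end{lemma}

\begin{proof}
Call a coordinate $j$ of an admissible vector $w$ {\em free} if $w_j=1$ and $V_{j-1}(w)\not\subseteq A_j$. Then $w_j=1$ if and only if $j$ is free or $V_{j-1}(w)\subseteq A_j$. So $w$ is determined by its free coordinates $j_1<\dots<j_t$.

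The set $V_j(w)$ shrinks exactly at the free coordinates. Hence the sets $U_a=A_{j_1}\cap\dots\cap A_{j_a}$ satisfy
$$U_1\supsetneq U_2\supsetneq\dots\supsetneq U_t\ne\emptyset.$$
In particular, $j_1,\dots,j_t$ come from different columns of the alignment, and there are distinct taxa $x_1,\dots,x_t$ with $x_a\in U_a$ for all $a$.

Now fix $j_1<\dots<j_t$ from different columns, and let $I$ be the set of $a\in[t]$ with $nq^a<1$. For given distinct taxa $(x_a)_{a\in I}$, the conditions $x_a\in U_a$ prescribe $\sum_{a\in I}a$ different entries of the alignment. Summing over the choices of these taxa, we see that $j_1,\dots,j_t$ are the free coordinates of an admissible vector with probability at most $\prod_{a\in I}nq^a$. Thus the expected number of admissible vectors is at most
\begin{equation}\label{sum}
\sum_{t=0}^{s}\ \prod_{a=1}^t\big(s\min\{1,nq^a\}\big).
\end{equation}

Put $\alpha=\log_{1/q}n$ and $\gamma=\log_{1/q}s$. The $a$th factor in~(\ref{sum}) equals $q^{-g(a)}$, where $g(y)=\gamma-\max\{0,y-\alpha\}$. As $g$ is non-increasing,
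$$\sum_{a=1}^t g(a)\le\int_0^\infty\max\{0,g(y)\}\,dy=\alpha\gamma+\frac{\gamma^2}2.$$
Each of the $s+1$ terms of~(\ref{sum}) is therefore at most $q^{-\gamma(\alpha+\gamma/2)}=(n\sqrt s\,)^\gamma$.
\end{proof}

\begin{theorem}\label{noisy}
Let $\Pi$ be the partition system of a $(p,q)$-noisy $r$-state alignment of length $m$. With high probability, the median network of $\Sigma_\Pi$ has at least $r^m$ vertices, whereas
$$n^{(1-o(1))\log_{1/p}m}\ \le\ \nu(\Sigma_\Pi)\ \le\ (n\sqrt m\,)^{(1+o(1))\log_{1/q}m}.$$
The network of admissible vectors satisfies the upper bound. In particular, the following hold with high probability.
\begin{itemize}
\item[{\rm(i)}] If $m\le n^{O(1)}$, then $\nu(\Sigma_\Pi)=n^{\Theta(\log m)}$.
\item[{\rm(ii)}] If the alignment is uniformly random and $m=n^{o(1)}$, then $\nu(\Sigma_\Pi)=n^{(1+o(1))\log_r m}$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{pairs}, with high probability the bound for the median network holds and $\Sigma_\Pi$ consists of the $rm$ splits $A_{i,a}|(X-A_{i,a})$. The lower bound on $\nu(\Sigma_\Pi)$ then follows from Proposition~\ref{noisylower} and Lemma~\ref{image}. By Markov's inequality, with probability at least $1-1/n$ the number of admissible vectors is at most $n$ times the bound in Lemma~\ref{count}. Together with Lemma~\ref{admissible}, this gives the upper bound. Part (i) is immediate, and part (ii) follows by taking $p=q=1/r$.
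\end{proof}

\section{Partitions with Many Parts}\label{many}

We now consider networks that display the partitions themselves, with no restriction on the number of parts. Here the requirement that all distances be correct has an exponential cost. The main step is to show that it forces a word whose letters are all different. For $j\ge1$, put
$$h_j=1+\sum_{i=1}^{j-1}i^2.$$

\begin{lemma}\label{rainbow}
Suppose that $W\subseteq X^m$ contains all constant words, and contains a geodesic between any two of its members. Let $j\in[m]$, and let $S\subseteq X$ with $|S|\ge h_j$. Then $W\cap S^m$ contains a word whose first $j$ letters are distinct.
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=1$, take a constant word. Assume that the lemma holds for some $j<m$, and let $|S|\ge h_{j+1}=h_j+j^2$. Suppose that no word in $W\cap S^m$ has its first $j+1$ letters distinct.

Choose $j+1$ words of $W$ in turn, as follows. At each stage, take a word whose letters all lie in what remains of $S$ and whose first $j$ letters are distinct, and then discard those $j$ letters. At most $j^2$ letters are discarded before the last choice, so the induction assumption applies each time.

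In each chosen word, letter $j+1$ repeats exactly one of the first $j$ letters. Hence no letter occurs among the first $j+1$ positions of two different chosen words. Moreover, by the pigeonhole principle, there are two chosen words $u$ and $v$ and an index $i\le j$ such that $u_i=u_{j+1}$ and $v_i=v_{j+1}$.

A geodesic in $W$ from $u$ to $v$ lies in $S^m$ and changes both of the coordinates $i$ and $j+1$. Let $z$ be a vertex on it at which exactly one of these two has changed. Each letter of $z$ comes from $u$ or from $v$. Among the first $j+1$ positions, a letter from $u$ never equals a letter from $v$. Two letters from the same word can be equal only in positions $i$ and $j+1$, but in $z$ these come from different words. So the first $j+1$ letters of $z$ are distinct, a contradiction.
\end{proof}

\begin{theorem}\label{direct}
Let $m\ge2$. Every system $\Pi$ of $m$ partitions of $X$ satisfies
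$$\nu(\Pi)\le\binom{n+m-1}m.$$
If $\Pi$ consists of $m$ copies of the partition of $X$ into singletons, then
$$\nu(\Pi)\ge(3n/m^3)^m.$$
\end{theorem}

\begin{proof}
Order $X$ linearly, and let $W$ be the set of the $\binom{n+m-1}m$ non-decreasing words in $X^m$. Suppose that $u,v\in W$ first differ in position $i$, say with $u_i>v_i$. Replacing $u_i$ by $v_i$ gives a non-decreasing word that is closer to $v$. By induction on the distance, $W$ contains a geodesic between any two of its members. It also contains the constant words. By Lemma~\ref{image}, its image under $w\mapsto(\pi_1(w_1),\dots,\pi_m(w_m))$ is a network for $\Pi$.

For the lower bound, identify $H(\Pi)$ with the Hamming graph on $X^m$, so that $\phi(X)$ is the set of constant words. Put $h=h_m$, and note that $m\le h\le m^3/3$. We may assume that $n\ge h$, as otherwise the bound is less than one.

Let $N$ be a network for $\Pi$. By Lemma~\ref{rainbow}, every $h$-element subset of $X$ contains the letters of some word in $N$ that has $m$ distinct letters. Each such word serves for $\binom{n-m}{h-m}$ subsets. Hence
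$$|N|\ge\binom nh\Big/\binom{n-m}{h-m}=\prod_{i=0}^{m-1}\frac{n-i}{h-i}\ge\Big(\frac nh\Big)^m\ge\Big(\frac{3n}{m^3}\Big)^m.$$
This completes the proof.
\end{proof}

The lower bound does not depend on the partitions being equal, and it occurs among the partition systems studied in~\cite{HMSW}. Following that paper, we call $\Pi$ {\em hierarchical} if any two parts of its partitions are nested or disjoint.

\begin{corollary}\label{tree}
For each $m\ge2$, there is a hierarchical system $\Pi$ of $m$ distinct partitions of $n=m^3+m$ taxa such that $\nu(\Pi)\ge3^m$, while $\Sigma_\Pi$ has a split network that is a tree with at most $nm+1$ vertices.
\end{corollary}

\begin{proof}
Let $X$ be the disjoint union of a set $Y$ of size $m^3$ and $\{z_1,\dots,z_m\}$. Let $\pi_i$ have the part $\{z_1,\dots,z_i\}$, and let all its other parts be singletons. These partitions are distinct and form a hierarchical system $\Pi$. The splits in $\Sigma_\Pi$ are therefore pairwise compatible, that is, any two of them have a pair of disjoint sides. By Buneman's theorem~\cite{B}, in the form for multisets given in~\cite[Theorem~2.1]{HMSW}, they are the splits of a tree with $|\Sigma_\Pi|\le nm$ edges.

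Now let $N$ be a network for $\Pi$, and let $N'$ consist of those of its vertices whose coordinates are all singleton subsets of $Y$. Then $N'$ contains $\phi(Y)$, and any geodesic in $N$ between two vertices of $N'$ stays in $N'$. Thus $N'$ is a network for $m$ copies of the partition of $Y$ into singletons. By Theorem~\ref{direct}, $|N|\ge|N'|\ge3^m$.
\end{proof}

\section{Discussion}

Theorems~\ref{sharp} and~\ref{noisy} show that the size of median networks has two causes. On noisy data of polynomial length, the exponential growth is due to the construction and can be avoided. Quasi-polynomial growth is forced by the data. Any method that always returns a graph of polynomial size must therefore omit some splits or misrepresent some distances from vertices to taxa. This conclusion needs no assumption from complexity theory. Corollary~\ref{tree} shows in addition that passing from $\Pi$ to $\Sigma_\Pi$ can give an exponential saving, even when both systems are displayed optimally.

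Two questions about split networks remain open. The first is whether {\em every} split system has a split network of quasi-polynomial size. We have proved this for noisy alignments, and for all split systems if weak networks are allowed, but not in general. By Corollary~\ref{tree}, the corresponding statement for arbitrary partitions is false. A positive answer would therefore have to use the fact that a split has only two parts, as Lemma~\ref{admissible} does and Theorem~\ref{weakupper} does not.

The second is whether the factor $\sqrt m$ in Theorem~\ref{noisy} is needed. For a system $\Sigma$ of $n$ random splits on $n$ taxa, our results give $\omega(\Sigma)=n^{(1+o(1))\log n}$ and
$$n^{(1-o(1))\log n}\le\nu(\Sigma)\le n^{(3/2+o(1))\log n}$$
with high probability. Any improvement of the constant in the lower bound would have to use geodesics between hypothetical sequences, as in Lemma~\ref{rainbow}.

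\begin{thebibliography}{99}

\bibitem{AB} S. C. Ayling and T. A. Brown, Novel methodology for construction and pruning of quasi-median networks, {\em BMC Bioinformatics} 9 (2008), 115.

\bibitem{BBS} M. Balvo\v{c}i\={u}t\.{e}, D. Bryant and A. Spillner, When can splits be drawn in the plane?, arXiv:1509.06104.

\bibitem{BHM} H.-J. Bandelt, K. T. Huber and V. Moulton, Quasi-median graphs from sets of partitions, {\em Discrete Appl. Math.} 122 (2002), 23--35.

\bibitem{BT} B. Bollob\'as and A. Thomason, Graphs which contain all small graphs, {\em European J. Combin.} 2 (1981), 13--15.

\bibitem{B} P. Buneman, The recovery of trees from measures of dissimilarity, in {\em Mathematics in the Archaeological and Historical Sciences}, Edinburgh University Press, 1971, 387--395.

\bibitem{CCHMY} Z. Chase, B. Chornomaz, S. Hanneke, S. Moran and A. Yehudayoff, Dual VC dimension obstructs sample compression by embeddings, arXiv:2405.17120.

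\bibitem{DE} H. Dao and D. Eisenbud, Linearity of free resolutions of monomial ideals, {\em Res. Math. Sci.} 9 (2022), 35.

\bibitem{DFSZ} T. Doliwa, G. Fan, H. U. Simon and S. Zilles, Recursive teaching dimension, VC-dimension and sample compression, {\em J. Mach. Learn. Res.} 15 (2014), 3107--3131.

\bibitem{DH} A. W. M. Dress and D. H. Huson, Constructing splits graphs, {\em IEEE/ACM Trans. Comput. Biol. Bioinform.} 1 (2004), 109--115.

\bibitem{EFU} D. Eppstein, J.-C. Falmagne and H. Uzun, On verifying and engineering the well-gradedness of a union-closed family, arXiv:0704.2919.

\bibitem{HLW} D. Haussler, N. Littlestone and M. K. Warmuth, Predicting $\{0,1\}$-functions on randomly drawn points, {\em Inform. and Comput.} 115 (1994), 248--292.

\bibitem{H} W. Hoeffding, Probability inequalities for sums of bounded random variables, {\em J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{HMS} K. T. Huber, V. Moulton and C. Semple, Replacing cliques by stars in quasi-median graphs, {\em Discrete Appl. Math.} 143 (2004), 194--203.

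\bibitem{HMSW} K. T. Huber, V. Moulton, C. Semple and T. Wu, Representing partitions on trees, {\em SIAM J. Discrete Math.} 28 (2014), 1152--1172.

\bibitem{HRS} D. H. Huson, R. Rupp and C. Scornavacca, {\em Phylogenetic Networks}, Cambridge University Press, 2010.

\bibitem{KN} K. Knauer and N. Nisse, Computing metric hulls in graphs, arXiv:1710.02958.

\bibitem{RR} J. H. Rubinstein and B. I. P. Rubinstein, Unlabelled sample compression schemes for intersection-closed classes and extremal classes, arXiv:2210.05455.

\bibitem{SNM} A. Spillner, B. T. Nguyen and V. Moulton, Constructing and drawing regular planar split networks, {\em IEEE/ACM Trans. Comput. Biol. Bioinform.} 9 (2012), 395--407.

\end{thebibliography}

\end{document}
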